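\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}{Assumption}

\newcommand{\DD}{\mathrel{\mathcal D}}
\newcommand{\JJ}{\mathrel{\mathcal J}}
\newcommand{\LL}{\mathrel{\mathcal L}}
\newcommand{\RR}{\mathrel{\mathcal R}}
\newcommand{\leJ}{\leq_{\mathcal J}}
\newcommand{\Lcl}{\mathbb L}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{Cellularity of Twisted Semigroup Algebras\\ via a Second Twisting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Wilcox derives the cellularity of a twisted semigroup algebra from that of twisted group algebras of its maximal
subgroups. We give a short, self-contained proof of the full theorem. The point is that the partially defined cocycle in its
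hypotheses, when extended by zero, is a second twisting of the whole semigroup. The multiplication axiom then follows from one
congruence between two associative products.

\medskip\noindent\emph{Keywords:} cellular algebra, twisted semigroup algebra, Green's relations
\end{abstract}

\section{Introduction}
The Brauer, Temperley-Lieb and partition algebras have bases of diagrams which are closed under multiplication up to scalars.
They are also \emph{cellular} in the sense of Graham and Lehrer \cite{GL}. Wilcox \cite[Theorem 5]{W} connected these two facts.
Building on East's work on inverse semigroups \cite{East}, he gave conditions under which a \emph{twisted semigroup algebra}
$R^\alpha[S]$ inherits cellularity from the maximal subgroups of $S$. We reprove his theorem with the same hypotheses and the
same cell datum, over an arbitrary commutative ring.

The obstacle is that the values of $\alpha$ need not be units. Wilcox compensates with a map $\beta$ defined on part of
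$S\times S$, and calculates with the resulting partial product, whose laws carry conditions on supports. Our observation is that
$\beta$ extends by zero to a twisting of all of $S$ (Lemma \ref{zero}). The cell basis then consists of products in an ordinary
associative algebra, so there are no domains to check. Moreover, multiplication in this algebra discards lower terms by itself.
Where \cite{W} treats two cases, factorises a product of semigroup elements and follows the resulting scalars, we obtain the
multiplication axiom from the single calculation (\ref{calc}). No outside result is needed.

The basis and the partial product are Wilcox's. The semigroup theory is classical: Lemma \ref{basis} is a linear form of Rees
coordinates, and the coefficients in (\ref{calc}) come from the Sch\"utzenberger representation (see \cite{CP}). Guo and Xi
\cite{GX} treat more general involutions over integral domains, and May \cite{May} proves an analogue without an involution,
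again by separating two cases. The last step of (\ref{calc}) is the idea behind iterated inflations \cite{KX,GP} and the
refinement of sandwich cell data \cite{TV,Tub}. Those criteria take the multiplication rule on each layer as a hypothesis,
and it is the verification of that rule which the second twisting simplifies.

\section{Semigroups}
Let $S$ be a semigroup, and let $S^1$ be $S$ with an identity adjoined. We use Green's relations \cite{Green} in the form
\[
  x\LL y\iff S^1x=S^1y,\qquad x\RR y\iff xS^1=yS^1,
\]
and write $x\leJ y$ if $x\in S^1yS^1$. The equivalence associated with $\leJ$ is $\mathcal J$. It contains the equivalence
$\mathcal D$ generated by $\mathcal L$ and $\mathcal R$. Right multiplication clearly preserves $\mathcal L$. We need only the
following special cases of Green's Lemma and of the stability of finite semigroups.

\begin{lem}\label{green}
Let $e$ be an idempotent of a finite semigroup $S$, with $\mathcal L$ class $X$ and $\mathcal R$ class $Y$.
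\begin{enumerate}
\item For $y\in Y$, the map $x\mapsto xy$ is a bijection from $X$ to the $\mathcal L$ class of $y$, and $xy\RR x$ for $x\in X$.
\item If $x\in S^1e$ and $e\leJ x$, then $x\in X$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We have $ey=y$, and $yw=e$ for some $w\in S^1$. So right multiplication by $y$ and by $w$ map the two $\mathcal L$ classes
into each other. These maps are mutually inverse because $e(yw)=e$ and $y(wy)=y$. In particular $xyw=x$, so $xy\RR x$.

(ii) If $e=pxq$ then $S^1e\subseteq S^1xq$, so $|S^1e|\leq|S^1x|$. The inclusion $S^1x\subseteq S^1e$ is therefore an equality.
\end{proof}

This also gives the standard facts needed to state the theorem. By (i), the set $G=X\cap Y$ is permuted by right multiplication
by each of its elements, so it is a group with identity $e$. If $x\JJ e$, write $x=peq$. Then (ii) and its dual give $pe\in X$
and $eq\in Y$, whence $x\LL eq\RR e$. Thus the $\mathcal J$ class of $e$ is its $\mathcal D$ class, and every $\mathcal L$ class
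in it meets $Y$.

\section{Twisted Semigroup Algebras}
Throughout, $R$ is a commutative ring with identity and $R^\times$ is its group of units. For $T\subseteq S$ we write $R[T]$ for
the free $R$-module on $T$. The \emph{component in $R[T]$} of an element of $R[S]$ is obtained by deleting its terms outside $T$.

\begin{defn}
A map $\alpha:S\times S\to R$ is a \emph{twisting} if
\[
  \alpha(x,y)\alpha(xy,z)=\alpha(x,yz)\alpha(y,z)\qquad(x,y,z\in S).
\]
This says that the bilinear product on $R[S]$ given by $x\cdot y=\alpha(x,y)\,xy$ is associative. The resulting algebra is the
\emph{twisted semigroup algebra} $R^\alpha[S]$.
\end{defn}

A twisting is allowed to vanish, and our proof rests on this freedom.

\begin{lem}\label{zero}
Let $X$, $Y$ and $G=X\cap Y$ be as above. Suppose that $\beta:X\times Y\to R$ satisfies
\begin{equation}\label{b1}
  \beta(x,y)\beta(xy,z)=\beta(x,yz)\beta(y,z)
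\end{equation}
whenever all four pairs lie in $X\times Y$. Then the extension of $\beta$ by zero to $S\times S$ is a twisting.
\end{lem}
\begin{proof}
By Lemma \ref{green}(i), $(x,y)\in X\times Y$ implies $xy\LL y$, and $(y,z)\in X\times Y$ implies $yz\RR y$. So on either side of
(\ref{b1}), the two pairs both lie in $X\times Y$ exactly when $(x,y,z)\in X\times G\times Y$. For these triples (\ref{b1}) is
the hypothesis, and for all others it reads $0=0$.
\end{proof}

\section{Cellular Algebras}
As in \cite{W}, we use the definition of \cite{GL} without requiring an identity element. An \emph{anti-involution} is a
self-inverse map which reverses products. On an $R$-algebra it must also be $R$-linear.

\begin{defn}
A \emph{cell datum} $(\Lambda,M,C,*)$ for an associative $R$-algebra $A$ consists of a finite poset $\Lambda$, finite sets
$M(\lambda)$, elements $C^\lambda_{st}\in A$ for $\lambda\in\Lambda$ and $s,t\in M(\lambda)$, and an anti-involution $*$ of $A$,
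subject to three axioms.
\begin{enumerate}
\item[(C1)] The $C^\lambda_{st}$ are an $R$-basis of $A$.
\item[(C2)] $(C^\lambda_{st})^*=C^\lambda_{ts}$.
\item[(C3)] Let $A(<\lambda)$ be the span of the $C^\mu_{pq}$ with $\mu<\lambda$. For every $a\in A$,
\[
  aC^\lambda_{st}\equiv\sum_{s'\in M(\lambda)}r_a(s',s)\,C^\lambda_{s't}\pmod{A(<\lambda)},
\]
with coefficients $r_a(s',s)\in R$ independent of $t$.
\end{enumerate}
An algebra with a cell datum is called \emph{cellular}.
\end{defn}

\section{The Main Theorem}
We first set out the five hypotheses of \cite{W}, keeping their numbering. The first two provide an algebra with an
anti-involution.

\begin{assum}\label{A1}
The semigroup $S$ is finite, $*$ is an anti-involution of $S$, and $\alpha:S\times S\to R$ is a twisting.
\end{assum}

\begin{assum}\label{A2}
We have $\alpha(x,y)=\alpha(y^*,x^*)$ for $x,y\in S$.
\end{assum}

Indeed these give $(x\cdot y)^*=y^*\cdot x^*$ for the linear extension of $*$ to $R^\alpha[S]$. The third selects a group in each
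$\mathcal D$ class.

\begin{assum}\label{A3}
Every $\mathcal D$ class $D$ has a chosen idempotent $1_D$ with $1_D^*=1_D$.
\end{assum}

Write $L_D$ for the $\mathcal L$ class of $1_D$. Since $*$ interchanges $\mathcal L$ and $\mathcal R$, the $\mathcal R$ class of
$1_D$ is $L_D^*$, and the group $G_D=L_D\cap L_D^*$ is stable under $*$. The last two hypotheses concern a twisting of this group.

\begin{assum}\label{A4}
For every $D$ there is a map $\beta:L_D\times L_D^*\to R^\times$ such that each of (\ref{b1}),
\begin{align}
  \alpha(x,y)\beta(xy,z)&=\alpha(x,yz)\beta(y,z),\label{b2}\\
  \beta(x,y)&=\beta(y^*,x^*)\label{b3}
\end{align}
holds for all elements of $S$ for which the arguments of $\beta$ in it lie in $L_D\times L_D^*$.
\end{assum}

\begin{assum}\label{A5}
For every $D$, the algebra $R^\beta[G_D]$ has a cell datum $(\Lambda_D,M_D,C,*)$ whose anti-involution is the restriction of $*$.
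\end{assum}

The $\mathcal D$ classes are $\mathcal J$ classes, so they are partially ordered by $\leJ$. Let $\Lambda$ consist of the pairs
$(D,\lambda)$ with $\lambda\in\Lambda_D$, where $(D',\mu)<(D,\lambda)$ means that $D'<D$, or that $D'=D$ and $\mu<\lambda$. Let
$\Lcl_D$ be the set of $\mathcal L$ classes in $D$, and put $M(D,\lambda)=\Lcl_D\times M_D(\lambda)$. Take arbitrary
representatives $u_L\in L\cap L_D^*$ for $L\in\Lcl_D$. Writing $C^\lambda_{st}=\sum_{g\in G_D}c^\lambda_{st}(g)\,g$, set
\begin{equation}\label{def}
  C^{(D,\lambda)}_{(L,s)(K,t)}=\sum_{g\in G_D}c^\lambda_{st}(g)\,\beta(u_L^*,g)\,\beta(u_L^*g,u_K)\;u_L^*gu_K.
\end{equation}

\begin{thm}[Wilcox {\cite[Theorem 5]{W}}]\label{main}
If Assumptions \ref{A1}--\ref{A5} hold, then $(\Lambda,M,C,*)$ is a cell datum for $A=R^\alpha[S]$.
\end{thm}

The theorem is usually applied through one of two special cases.

\begin{cor}[{\cite[Corollaries 6 and 7]{W}}]
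Given Assumptions \ref{A1}--\ref{A3}, either of the following conditions makes $R^\alpha[S]$ cellular.
\begin{enumerate}
\item For every $D$, the values of $\alpha$ on $L_D\times L_D^*$ are units and $R^\alpha[G_D]$ is cellular with respect to $*$.
\item The value $\alpha(x,y)$ depends only on $x$ and the $\mathcal R$ class of $y$, and the ordinary group algebra of every
$G_D$ is cellular with respect to $*$.
\end{enumerate}
\end{cor}

For (i), let $\beta$ be the restriction of $\alpha$. For (ii), let $\beta=1$; then (\ref{b2}) holds because $yz\RR y$ by Lemma
\ref{green}(i). Case (ii) is the one applied to diagram algebras in \cite[Sections 7 and 8]{W}.

We turn to the proof of Theorem \ref{main}. Fix a class $D$, and abbreviate
\[
  e=1_D,\qquad X=L_D,\qquad Y=L_D^*,\qquad G=G_D,\qquad B=R^\beta[G].
\]
\emph{Extend $\beta$ by zero.} By Lemma \ref{zero}, the rule $x\circ y=\beta(x,y)\,xy$ defines a second associative product on
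the whole of $R[S]$, with $B$ as a subalgebra. Since $X^*=Y$, equation (\ref{b3}) now holds on all of $S\times S$, so $*$ is an
anti-involution for $\circ$ as well. Formula (\ref{def}) says that
\begin{equation}\label{prod}
  C^{(D,\lambda)}_{(L,s)(K,t)}=u_L^*\circ C^\lambda_{st}\circ u_K.
\end{equation}
We need one lemma about bases and one comparing the two products. The letters $K$, $L$ and $N$ range over $\Lcl_D$.

\begin{lem}\label{basis}
Each element of $R[D]$ is uniquely of the form $\sum_K v_K\circ u_K$ with $v_K\in R[X]$. Each element of $R[X]$ is uniquely of
the form $\sum_L u_L^*\circ b_L$ with $b_L\in B$.
\end{lem}
\begin{proof}
By Lemma \ref{green}(i), the map $(x,K)\mapsto xu_K$ is a bijection $X\times\Lcl_D\to D$, and $xu_K\in Y$ exactly when $x\in G$.
As $\beta(x,u_K)$ is a unit, the elements $x\circ u_K$ with $x\in X$ are a basis of $R[D]$, which is the first claim. Those with
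$x\in G$ are a basis of $R[Y]$, and applying $*$ gives the second.
\end{proof}

Let $I$ be the span of the $\mathcal D$ classes strictly below $D$.

\begin{lem}\label{mixed}
For $x\in X$ and all $a,w\in R[S]$,
\[
  a\cdot(x\circ w)\equiv(a\cdot x)\circ w\pmod I.
\]
\end{lem}
\begin{proof}
By linearity we may take $a,w\in S$, and both sides vanish unless $w\in Y$. They are multiples of $axw$, with coefficients
$\alpha(a,xw)\beta(x,w)$ and $\alpha(a,x)\beta(ax,w)$. Now $axw\leJ e$, so either $axw\in I$ or $e\leJ axw\leJ ax$. In the latter
event $ax\in X$ by Lemma \ref{green}(ii), and the coefficients agree by (\ref{b2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{basis}, each element of $R[D]$ is uniquely $\sum_{L,K}u_L^*\circ b_{LK}\circ u_K$ with $b_{LK}\in B$. So the
elements (\ref{prod}) are a basis of $R[D]$, and letting $D$ vary gives (C1). Applying $*$ to (\ref{prod}) gives (C2).

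For (C3), take $a\in A$ and $L\in\Lcl_D$. By Lemma \ref{basis}, the component of $a\cdot u_L^*$ in $R[X]$ is
$\sum_N u_N^*\circ b_N$ for some $b_N\in B$. Only this component of a left factor contributes to a $\circ$ product. We work
modulo $A(<(D,\lambda))$, which contains $I$ by the previous paragraph, and contains each $u_N^*\circ B(<\lambda)\circ u_K$ by
(\ref{prod}). Lemma \ref{mixed}, followed by (C3) for $B$, gives
\begin{equation}\label{calc}
\begin{aligned}
  a\cdot C^{(D,\lambda)}_{(L,s)(K,t)}
    &\equiv(a\cdot u_L^*)\circ C^\lambda_{st}\circ u_K\\
    &=\sum_N u_N^*\circ(b_N\circ C^\lambda_{st})\circ u_K
     \equiv\sum_{N,s'}r_{b_N}(s',s)\,C^{(D,\lambda)}_{(N,s')(K,t)}.
\end{aligned}
\end{equation}
The $b_N$ were determined by $a$ and $L$, so the coefficients are independent of $(K,t)$.
\end{proof}

\section{Bilinear Forms of the Cell Representations}
The second twisting also shortens Wilcox's calculation of the forms on the cell representations. By \cite[Lemma 1.7]{GL}, for
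$b\in B$ there are scalars $\phi^\lambda_b(s,t)$, independent of $s'$ and $t'$, such that
\[
  C^\lambda_{s's}\circ b\circ C^\lambda_{tt'}\equiv\phi^\lambda_b(s,t)\,C^\lambda_{s't'}\pmod{B(<\lambda)}.
\]
The form $\phi^{(D,\lambda)}$ is defined by the corresponding congruence in $A$, with no middle factor. Let $P_{LK}$ be the
component of $u_L\cdot u_K^*$ in $R[G]$. These are the entries of the twisted sandwich matrix of \cite{W}.

\begin{prop}[{\cite[Lemma 13]{W}}]
We have $\phi^{(D,\lambda)}\big((L,s),(K,t)\big)=\phi^\lambda_{P_{LK}}(s,t)$.
\end{prop}
\begin{proof}
Since $I^*=I$, applying $*$ to Lemma \ref{mixed} gives $(v\circ y)\cdot a\equiv v\circ(y\cdot a)$ modulo $I$, for $y\in Y$ and
$a,v\in R[S]$. Also $I\circ R[S]=0$. So for $v,w\in R[S]$ we have, modulo $I$,
\[
  (v\circ u_L)\cdot(u_K^*\circ w)\equiv\big((v\circ u_L)\cdot u_K^*\big)\circ w
    =v\circ(u_L\cdot u_K^*)\circ w=v\circ P_{LK}\circ w.
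\]
The last equality holds because a middle factor outside $G$ contributes zero, as in the proof of Lemma \ref{zero}. Now take
$v=u_{L'}^*\circ C^\lambda_{s's}$ and $w=C^\lambda_{tt'}\circ u_{K'}$. The left side becomes
$C^{(D,\lambda)}_{(L',s')(L,s)}\cdot C^{(D,\lambda)}_{(K,t)(K',t')}$, and the right side is congruent to
$\phi^\lambda_{P_{LK}}(s,t)\,C^{(D,\lambda)}_{(L',s')(K',t')}$ modulo $A(<(D,\lambda))$.
\end{proof}

\end{document}
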